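\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lm}{L_{\min}}
\allowdisplaybreaks

\title{Tight Bounds and Optimal Algorithms for Alphabetic Codes,\\ and Almost Optimal Search Trees in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimal alphabetic code for $m$ symbols can be built in $O(m\log m)$ time, and codes with bounded redundancy can be built in linear time. We determine the whole trade-off between time and accuracy. In the algebraic model of computation, the deterministic complexity of constructing an alphabetic code whose average length is within $\epsilon$ bits of the minimum is $\Theta(m\log\min(m,1/\epsilon))$. Thus any fixed accuracy is attainable in linear time, while for exact optimality the Hu--Tucker algorithm cannot be asymptotically improved. We also strengthen the explicit entropy bounds of Dagan \emph{et al.} and Bruno \emph{et al.}, obtaining the best possible coefficient for the term that depends on adjacent probabilities. Finally, we show that binary search trees of cost within any fixed $\epsilon$ of the minimum can be built in linear time.
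\end{abstract}

\section{Introduction}

A strategy that locates an unknown element of an ordered set by comparisons can be read as a variable-length code: the codeword of an element is the sequence of answers that leads to it. Comparisons with two outcomes give alphabetic codes, and comparisons with three outcomes give binary search trees. In both cases one wants to minimize the expected number of questions. The surveys \cite{survey,Nagaraj} describe the history and the applications of the two problems.

Optimal alphabetic codes for $m$ symbols can be found in $O(m\log m)$ time \cite{HT,GW}, and optimal binary search trees for $n$ keys in $O(n^2)$ time \cite{Knuth}. A long line of work, from Gilbert and Moore \cite{GM} to Bruno, De Prisco, De Santis and Vaccaro \cite{BDDV}, gives up optimality in exchange for \emph{linear} time, and bounds the resulting cost in terms of the entropy. This leaves open how much really has to be given up. In this paper we sharpen the entropy bounds, and we show that the loss with respect to the optimum can be made smaller than any fixed constant, both for codes and for search trees. We then prove that, with arithmetic operations and comparisons, no deterministic linear-time algorithm can make the loss tend to zero.

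\section{Preliminaries}

Logarithms are in base 2. Let $\phi=(\phi_1,\dots,\phi_m)$, $m\ge2$, be a probability distribution on symbols $s_1\prec\dots\prec s_m$, with entropy $H(\phi)$ and largest entry $\phi_{\max}$. We identify an alphabetic code $C$ with a binary tree whose leaves are, from left to right, $s_1,\dots,s_m$. If $\ell_i$ is the depth of $s_i$, the average length of $C$ is $\E[C]=\sum_i\phi_i\ell_i$. Its minimum over all alphabetic codes is $\Lm(\phi)$. We use the same notation for lists of weights that do not sum to 1. A tree is \emph{full} if each internal node has two children. For any list $x=(x_1,\dots,x_k)$ we write
\[
M(x)=\sum_{i=1}^{k-1}\min(x_i,x_{i+1}).
\]

For binary search trees the input is a distribution $\sigma=(p_0,q_1,p_1,\dots,q_n,p_n)$. Here $q_i$ is the probability of the $i$th key, stored in an internal node, and $p=(p_0,\dots,p_n)$ lists the probabilities of the gaps between keys, stored in the leaves. The cost $\E[T]$ of a tree $T$ is the expected number of three-way comparisons. Equivalently, it is the sum, over all internal nodes, of the probability of the subtree rooted at the node.

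Unless otherwise stated, we work in the \emph{algebraic model}. This is a deterministic random access machine with the usual operations on integers of logarithmic length, and with unit-cost $+,-,\times,/$ and comparisons on real numbers. There is no instruction that rounds a real number. For inputs of a fixed size, an algorithm with running time $t$ unfolds into an algebraic computation tree \cite{BenOr} of height $O(t)$. The algorithms of \cite{BDDV} also use logarithms, rounding, and bitwise operations on binary expansions at unit cost. We call this the \emph{extended model}.

We use the following known results.
\begin{enumerate}
\item[(K1)] \cite{GM} For every positive distribution $\psi$ there is an alphabetic code with lengths $\lceil-\log\psi_i\rceil+1$. For every distribution, $H(\phi)\le\Lm(\phi)\le H(\phi)+2$.
\item[(K2)] \cite[Lemmas 2 and 3]{BDDV} Let $d_1,\dots,d_m$ be positive integers with $2^{-d_1}+2^{-d_m}+2\sum_{1<i<m}2^{-d_i}<1$. In the extended model one can build in $O(m)$ time a full binary tree with $2m-1$ leaves whose $(2i-1)$th leaf has depth at most $d_i$, for each $i$.
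\item[(K3)] \cite{HLM} An optimal alphabetic tree can be built in $O(m)$ time if the weights come from a domain that can be sorted in linear time. We use this only for positive integers bounded by a fixed polynomial in $m$.
\item[(K4)] \cite{BenOr} If an algebraic computation tree of height $h$ decides membership in $X\subseteq\mathbb R^N$, then $X$ has at most $2^h3^{N+h}$ connected components.
\end{enumerate}

\section{The new results in perspective}

The bound $H(\phi)+2$ of Gilbert and Moore was refined by Horibe \cite{Horibe} and by Yeung \cite{Yeung}. Dagan \emph{et al.} \cite{Dagan} gave the inequality
\begin{equation}\label{dagan}
\Lm(\phi)\le H(\phi)+2-\phi_1-\phi_m-M(\phi).
\end{equation}
Bruno \emph{et al.} \cite[Theorem 3]{BDDV} proved that, for non-dyadic $\phi$ with $\phi_1,\phi_m>0$, one can construct in linear time a code with
\begin{equation}\label{bddv}
\E[C]\le H(\phi)+2-\sum_{i\in\{1,m\}}\phi_i\bigl(2-\log\phi_i-\lceil-\log\phi_i\rceil\bigr)-M(\phi).
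\end{equation}
Even for uniform distributions, this guarantee can exceed $\Lm(\phi)$ by almost one bit. In Section \ref{alpha} we construct, in linear time and in the same model, a code with
\begin{equation}\label{ours}
\E[C]\le H(\phi)+2-\phi_1-\phi_m-M(\phi)-\beta(1-\phi_{\max}),
\qquad \beta=\tfrac32(\log3-1)=0.8774\ldots
\end{equation}
It follows that the coefficient of $M(\phi)$ in (\ref{dagan}) can be raised from $1$ to $1+\beta$, and we show that no larger value is valid.

A more demanding benchmark than the entropy is $\Lm(\phi)$ itself. Levcopoulos, Lingas and Sack \cite{LLS} obtained average length $(1+\epsilon)\Lm(\phi)$ in linear time, which allows an additive loss of order $\epsilon\log m$. Exact linear-time algorithms are known for weights within a constant factor of one another \cite{KM} and for small integer weights \cite{HLM}. Whether the general problem can be solved in $o(m\log m)$ time is an old question, studied in \cite{KM,LP} and, to our knowledge, unanswered. Klawe and Mumey \cite{KM} showed that a class of methods, which includes the Hu--Tucker algorithm, is as hard as sorting. For prefix codes with no order constraint, Belal and Elmasry \cite{BE} showed that even verifying optimality takes $\Omega(m\log m)$ time. In the alphabetic case there are fewer than $4^m$ full trees, so counting outputs gives only a linear lower bound.

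Our main result settles this question, together with its approximate version. We read $1/0$ as $\infty$.

\begin{theorem}\label{main}
For $m\ge2$ and $0\le\epsilon\le1/2$, the worst-case time needed in the algebraic model to construct an alphabetic code with $\E[C]\le\Lm(\phi)+\epsilon$ is
\[
\Theta\bigl(m\log\min(m,1/\epsilon)\bigr),
\]
where the implied constants are absolute.
\end{theorem}

The algorithm is given in Section \ref{alpha} and the lower bound in Section \ref{lower}. In particular, \emph{every} valid upper bound on $\Lm(\phi)$ can be met in linear time, up to an arbitrarily small constant. In the extended model, where the lower bound does not apply, our algorithm has loss at most $m^{-c}$ in linear time, for any fixed $c$.

\medskip
Section \ref{bst} deals with binary search trees. Mehlhorn \cite{Mehlhorn} obtained cost at most $H(\sigma)+1+\sum_ip_i$ in linear time. Bruno \emph{et al.} \cite{BDDV}, correcting an analysis in \cite{DD}, lowered this to
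\begin{equation}\label{bddvbst}
H(\sigma)+1+\sum_{i=0}^np_i-p_0-p_n-M(\sigma)-M(p).
\end{equation}
We subtract a further $\beta(1-\sigma_{\max})$. With respect to the optimum, Larmore \cite{Larmore} achieved additive error $o(1)$ in $O(n^{1.6})$ time; see also \cite{KLR}. We achieve error $\epsilon$ in $O(n/\epsilon^4)$ time. For search trees we do not determine the optimal dependence on $\epsilon$.

\section{On the length of alphabetic codes}\label{alpha}

The construction of \cite{BDDV} starts from the lengths $\lceil-\log\phi_i\rceil$, but it only needs their Kraft sum to be strictly less than 1. The next lemma supplies better lengths. It is closely related to the redundancy bounds for Huffman codes in \cite{Gallager,Manstetten}. Since we need both a strict Kraft inequality and linear time, we prove it in Appendix A.

\begin{lemma}\label{lengths}
For any distribution $\phi$ one can compute in $O(m)$ time, in the extended model, positive integers $\ell_1,\dots,\ell_m$ such that
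\[
\sum_i2^{-\ell_i}<1\qquad\text{and}\qquad\sum_i\phi_i\ell_i\le H(\phi)+1-\beta(1-\phi_{\max}).
\]
\end{lemma}

\begin{theorem}\label{explicit}
For any distribution $\phi$ one can construct in $O(m)$ time, in the extended model, an alphabetic code that satisfies (\ref{ours}). In particular,
\begin{equation}\label{coefficient}
\E[C]\le H(\phi)+2-\phi_1-\phi_m-(1+\beta)M(\phi).
\end{equation}
For every $m\ge3$, the constant $\beta$ is the best possible in both (\ref{ours}) and (\ref{coefficient}), even for optimal codes.
\end{theorem}

\begin{proof}
Take the lengths of Lemma \ref{lengths}, and put $d_1=\ell_1$, $d_m=\ell_m$, and $d_i=\ell_i+1$ otherwise. Apply (K2) and assign $s_i$ to the $(2i-1)$th leaf. The average length is at most $\sum_i\phi_i\ell_i+1-\phi_1-\phi_m$.

Now prune the unused leaves, as in \cite{DD,Dagan,BDDV}. Deleting the leaf between $s_i$ and $s_{i+1}$ raises its sibling subtree by one level and keeps the tree full. That subtree contains $s_i$ or $s_{i+1}$, so the deletion saves at least $\min(\phi_i,\phi_{i+1})$. The deletions take $O(m)$ time and save at least $M(\phi)$ in total. This gives (\ref{ours}).

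Fix an index $j$ with $\phi_j=\phi_{\max}$. Bounding $\min(\phi_i,\phi_{i+1})$ by $\phi_i$ for $i<j$, and by $\phi_{i+1}$ for $i\ge j$, gives $M(\phi)\le1-\phi_{\max}$. Hence (\ref{coefficient}) holds.

Finally, let $\phi=(\frac13,\frac13,\frac13,0,\dots,0)$, so that $M(\phi)=1-\phi_{\max}=2/3$. Both bounds equal $5/3$ if $m=3$, and $2$ if $m>3$. These are the values of $\Lm(\phi)$, because three integer lengths with Kraft sum at most 1 add up to at least 5, and to at least 6 if the Kraft sum is less than 1.
\end{proof}

\begin{remark}
The right-hand side of (\ref{bddv}) is below that of (\ref{dagan}) by at most $\phi_1+\phi_m$. Therefore (\ref{ours}) is strictly better than (\ref{bddv}) whenever $\phi_1+\phi_m<\beta(1-\phi_{\max})$, for instance whenever $\phi_{\max}\le0.3$. Outside this range (\ref{bddv}) can be smaller. Running both constructions meets both bounds in linear time.
\end{remark}

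We now turn to the upper bound in Theorem \ref{main}. We round the probabilities and solve the rounded instance exactly; for small additive errors without the order constraint, see \cite{KP}. The obvious estimate of the rounding error is proportional to the height of the tree, which is too large for our purpose. We avoid this with the following lemma. Its proof uses the familiar device of mixing with the uniform distribution (compare \cite{BD}), applied only to subtrees of small total probability.

\begin{lemma}\label{height}
For any distribution $\phi$ and any $\lambda\ge1$, there is an alphabetic code of average length at most $\Lm(\phi)+9/\lambda$ whose codewords have length at most $\log m+\lambda+4$.
\end{lemma}

\begin{proof}
Take an optimal tree, with leaf depths $\ell_i$. For a node $v$, let $d_v$ be its depth, $c_v$ the number of leaves in its subtree, and $\pi_v$ their total probability. Call $v$ \emph{crowded} if $c_v2^{d_v}>2^\lambda m$. The root is not crowded. Let $V$ be the set of crowded nodes with no crowded proper ancestor, and let $\pi=\sum_{v\in V}\pi_v$.

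The subtrees rooted in $V$ are disjoint, so $\sum_{v\in V}2^{-d_v}\le2^{-\lambda}$. Apply the log-sum inequality separately to the leaves inside and outside these subtrees. With (K1) we get
\[
2\ge\sum_i\phi_i\log\frac{\phi_i}{2^{-\ell_i}}\ge\pi\log(\pi2^\lambda)+(1-\pi)\log(1-\pi)\ge\pi\lambda-1.
\]
Thus $\pi\le3/\lambda$.

Replace the subtree at each $v\in V$ by the code of (K1) for $\psi_i=\frac12(\phi_i/\pi_v+1/c_v)$, taking $\psi$ uniform if $\pi_v=0$. Within this subtree, every length is at most $\log c_v+3$, and at most $\log(\pi_v/\phi_i)+3$ when $\phi_i>0$. The conditional average length of the old subtree was at least the conditional entropy. Hence the total cost grows by at most $3\pi\le9/\lambda$.

The parent of $v\in V$ is not crowded, so $d_v+\log c_v\le\log m+\lambda+1$. This bounds the new depths as claimed. All other leaves are not crowded, and have depth at most $\log m+\lambda$.
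\end{proof}

\begin{theorem}\label{scheme}
For $0\le\epsilon\le1/2$, an alphabetic code with $\E[C]\le\Lm(\phi)+\epsilon$ can be constructed in $O(m\log\min(m,1/\epsilon))$ time. In the extended model, $O(m)$ time suffices for $\epsilon=m^{-c}$, for any fixed $c>0$.
\end{theorem}

\begin{proof}
If $\epsilon\le1/m$, use the Hu--Tucker algorithm. Otherwise, put
\[
\lambda=18/\epsilon,\qquad Q=\lceil2(\lambda+5)/\epsilon\rceil=O(\epsilon^{-2}),\qquad u_i=\lfloor Qm\phi_i\rfloor+1.
\]
Each $u_i$ is found by doubling and binary search in $O(1+\log u_i)$ steps. Since $\sum_iu_i\le(Q+1)m$, the total is $O(m\log Q)$ by concavity. The $u_i$ are polynomially bounded in $m$, so (K3) gives in $O(m)$ time an optimal code $C$ for the weights $u_i$.

Let $\ell_i$ be the lengths of $C$, and let $\ell'_i$ be those of the code of Lemma \ref{height}. Write $u_i/(Qm)=\phi_i+\xi_i$, where $0<\xi_i\le1/(Qm)$. Since $\log x\le x$, we have $\ell'_i-\ell_i\le\lambda+4+m2^{-\ell_i}$. The optimality of $C$ for $u$ and Kraft's inequality now give
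\[
\sum_i\phi_i(\ell_i-\ell_i')\le\sum_i\xi_i(\ell'_i-\ell_i)
\le\frac1{Qm}\sum_i\bigl(\lambda+4+m2^{-\ell_i}\bigr)\le\frac{\lambda+5}{Q}\le\frac\epsilon2.
\]
As $\sum_i\phi_i\ell'_i\le\Lm(\phi)+\epsilon/2$, the first claim follows. In the extended model we use the same rounding with $\epsilon=m^{-c}$. Each $u_i$ then takes constant time to compute and is still polynomially bounded.
\end{proof}

\section{On the complexity of alphabetic codes}\label{lower}

The idea of the lower bound is the following. An algorithm that finds an optimal code also finds its cost, and so it implicitly checks that no other code is cheaper. We design instances, depending on a vector $y$, for which these checks include all the inequalities
\[
\sum_{i\in I}y_i\ge1+2+\dots+|I|.
\]
These are the inequalities that define the permutahedron. Together with the values of $\sum_iy_i$ and $\sum_iy_i^2$, they recognize the permutations of $(1,2,3,\dots)$, and this is hard by (K4).

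Let $r=2^k$ with $k\ge1$, let $\rho=r-1$, and let
\[
Y=\Bigl\{y\in[1,\rho]^\rho:\ \sum_iy_i=1+2+\dots+\rho\Bigr\}.
\]

\begin{lemma}\label{gadget}
There are a number $\Lambda$ and, for each $y\in Y$, a list $B(y)$ of $10r-7$ positive weights of total $W=15r^3$, such that:
\begin{enumerate}
\item each entry of $B(y)$ is a constant or an affine function of one coordinate of $y$;
\item for every $y\in Y$ and every $I\subseteq\{1,\dots,\rho\}$,
\begin{equation}\label{facet}
\Lm(B(y))\le\Lambda+\sum_{i\in I}y_i-\binom{|I|+1}2;
\end{equation}
\item if $y$ is a permutation of $(1,\dots,\rho)$, then $\Lm(B(y))=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe a set of weighted leaves on which Huffman's algorithm meets many ties. Put $R_s=3r/2^s$ and $z(s,j)=4^s(4r+2^sj)$. Then
\begin{equation}\label{four}
z(s,2j-1)+2z(s,2j)+z(s,2j+1)=z(s+1,j).
\end{equation}
Let $\mathcal M$ consist of the leaves
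\begin{align*}
&a(0,j)\text{ of weight }z(0,j),&&0\le j\le R_0-1,\\
&b(s,j)\text{ of weight }z(s,j),&&0\le s\le k-1,\quad-1\le j\le R_s-2.
\end{align*}
There are $3r+(6r-6)$ of them.

We claim that Huffman's algorithm on $\mathcal M$ runs in stages $s=0,\dots,k-1$, where the forest at the start of stage $s$ consists of trees $a(s,j)$ of weight $z(s,j)$, for $0\le j<R_s$, and of the leaves $b(s',j)$ with $s'\ge s$. This holds for $s=0$. In stage $s$, consider the list of $2R_s$ trees
\begin{equation}\label{stage}
b(s,-1),\ \{a(s,0),b(s,0)\},\ \dots,\ \{a(s,R_s-2),b(s,R_s-2)\},\ a(s,R_s-1).
\end{equation}
It is sorted by weight. The trees $a(s,j)$ and $b(s,j)$ are tied, and may occupy positions $2j+2$ and $2j+3$ in either order. Since $2^s\le r/2$, the weights in (\ref{stage}) lie in $[3.5r4^s,7r4^s)$, while the leaves of later stages weigh at least $14r4^s$. The algorithm therefore merges the list in consecutive pairs, producing $R_s$ trees with increasing weights in $[7r4^s,14r4^s)$. As $R_s$ is even, it next merges these in consecutive pairs. Positions $4j+1,\dots,4j+4$ of (\ref{stage}) now form one tree $a(s+1,j)$, whose weight is $z(s+1,j)$ by (\ref{four}). This proves the claim. The weights produced do not depend on how the ties are broken.

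After the last stage three trees remain, of weights $4r^3$, $5r^3$ and $6r^3$. Their roots end up at depths $2$, $2$ and $1$. Consequently each $a(s,j)$ and each $b(s,j)$ is rooted at depth $2(k-s)+1$ or $2(k-s)+2$. In the second case we call it \emph{deep}.

Suppose that exactly the first $c$ of the trees $a(s+1,\cdot)$ are deep, where $1\le c<R_{s+1}$. Then the deep members of (\ref{stage}) are those in the first $4c$ positions. Position $4c$ holds $a(s,2c-1)$ or $b(s,2c-1)$, at our choice. So we can arrange that the deep trees $a(s,\cdot)$ are the first $2c$, or that they are the first $2c-1$. Starting from $c=2$ for $s=k$, we can reach any number in $\{r+1,\dots,2r\}$ for $s=0$.

Call the leaves $a(0,r+i)$, $1\le i\le\rho$, \emph{special}; their weights are $5r+i$. Put $d=2k+1$. We have shown that for each $t\in\{0,\dots,\rho\}$ there is a Huffman tree $T_t$ for $\mathcal M$, of height $d+1$, in which the $i$th special leaf has depth $d+1$ if $i\le t$, and depth $d$ otherwise.

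Now let $B(y)$ be the list
\[
\frac{5r+y_1}2,\ \frac{5r+y_1}2,\ \dots,\ \frac{5r+y_\rho}2,\ \frac{5r+y_\rho}2,
\]
followed by the weights of the non-special leaves in non-decreasing order. Its length, its total weight and property 1) are as stated. Let $\Lambda$ be the common cost of the trees $T_t$, plus $\sum_{i=1}^\rho(5r+i)$.

To prove 2), let $t=|I|$. Since $T_t$ is an optimal prefix code, the depths that it gives to the non-special weights are non-increasing along $B(y)$, after permuting equal weights. Put $t+2(\rho-t)$ copies of $d+1$ in front of these depths. The resulting sequence is non-increasing and has the same Kraft sum as $T_t$, namely 1. A monotone sequence with Kraft sum 1 is the sequence of leaf depths of an ordered binary tree. In this tree, assign the first $t+2(\rho-t)$ leaves by scanning $i=1,\dots,\rho$. If $i\notin I$, give the next two leaves to the two halves of $5r+y_i$. If $i\in I$, attach the two halves as children of the next leaf. We obtain an alphabetic tree for $B(y)$ in which the halves contribute
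\[
(d+1)\sum_{i=1}^\rho(5r+y_i)+\sum_{i\in I}(5r+y_i).
\]
The contribution of the special leaves to $\Lambda$ is $(d+1)\sum_{i=1}^\rho(5r+i)+\sum_{i=1}^t(5r+i)$, and the other leaves contribute equally to the two costs. Since $y\in Y$, subtracting gives (\ref{facet}).

To prove 3), let $y$ be a permutation. The halves lie in $(2.5r,3r)$ and all other weights are at least $3.5r$. Huffman's algorithm on $B(y)$ therefore begins by merging equal halves, after which it has the weights of $\mathcal M$. So every prefix code for $B(y)$ costs at least $\Lambda$. The opposite inequality is (\ref{facet}) with $I=\emptyset$.
\end{proof}

For example, let $r=4$. The leaves $a(0,\cdot)$ weigh $16,\dots,27$, the leaves $b(0,\cdot)$ weigh $15,\dots,26$, and the leaves $b(1,\cdot)$ weigh $56,64,\dots,96$. The first stage produces $64,72,\dots,104$ and the second produces $256,320,384$. The special weights are $21,22,23$. Depending on the ties at $88$, $21$ and $23$, any initial segment of them can be made deep.

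To handle approximate algorithms we need a quantitative consequence of (\ref{facet}). A \emph{half-integer} is an element of $\mathbb Z+\frac12$.

\begin{lemma}\label{stable}
Let $y\in Y$ satisfy $\sum_iy_i^2=\sum_{i=1}^\rho i^2$, and let $\Delta(y)=\Lambda-\Lm(B(y))$. Then at most $8r\Delta(y)$ coordinates of $y$ are half-integers.
\end{lemma}

\begin{proof}
Let $x_1\le\dots\le x_\rho$ be the coordinates of $y$ in sorted order, and let $E_t=\sum_{i\le t}(x_i-i)$. By (\ref{facet}) we have $\Delta(y)\ge0$ and $E_t\ge-\Delta(y)$. Also $E_\rho=0$. The hypothesis on the squares and summation by parts give
\[
\sum_i(x_i-i)^2=2\sum_ix_i(x_i-i)=-2\sum_{t=1}^{\rho-1}(x_{t+1}-x_t)E_t\le2r\Delta(y).
\]
Each half-integer contributes at least $1/4$ to the left-hand side.
\end{proof}

We shall place many lists $B(y)$ side by side. The next fact, familiar from the Hu--Tucker algorithm, keeps them independent.

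\begin{lemma}\label{separate}
Let $B$ be a contiguous sublist, of total weight $W$, of a list $w$ of positive weights. Suppose that each entry adjacent to $B$ is at least $W$. Let $w'$ be obtained from $w$ by replacing $B$ with the single weight $W$. Then $\Lm(w)=\Lm(w')+\Lm(B)$.
\end{lemma}

\begin{proof}
It suffices to find an optimal tree for $w$ in which $B$ is the leaf set of a subtree. Among the optimal trees, which are full, choose one with the fewest maximal subtrees having all their leaves in $B$. Suppose that there are two consecutive such subtrees $U$ and $U'$, named so that the root of $U$ is at least as deep as that of $U'$. By maximality, the sibling subtree of $U$ has a leaf outside $B$, and hence it contains an entry adjacent to $B$.

Detach $U$ and contract its parent. This raises that entry by one level, saving at least $W$. Then replace $U'$ by a node whose two subtrees are $U$ and $U'$, in their original order. The leaves of $U$ and $U'$ are at most one level deeper than they were at the start, which costs at most $W$. No other leaf descends. The new tree is optimal and has fewer maximal subtrees inside $B$, a contradiction.
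\end{proof}

When $\epsilon>0$, the set recognized by our reduction may have few connected components, so (K4) does not apply directly. We use the following variant, proved in Appendix B. Its argument follows Vitushkin's method of bounding covering numbers by counting the components of sections (see \cite{YC}).

\begin{lemma}\label{count}
Suppose that an algebraic computation tree of height $h$ decides membership in $X\subseteq[1,\rho]^N$, and that each point of $X$ has at most $N/2$ half-integer coordinates. Then $|X\cap\mathbb Z^N|\le6^h(54\sqrt\rho)^N$.
\end{lemma}

\begin{theorem}\label{lb}
There are constants $c_0,\mu_0>0$ with the following property. Let $\epsilon\ge0$ and $\mu=\min(m,1/\epsilon)\ge\mu_0$. Suppose that an algebraic computation tree outputs, for every positive distribution $\phi$ on $m$ symbols, an alphabetic code with $\E[C]\le\Lm(\phi)+\epsilon$. Then its height is at least $c_0m\log\mu$. The same holds if it only outputs a number in $[\Lm(\phi),\Lm(\phi)+\epsilon]$.
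\end{theorem}

\begin{proof}
The average length of a given code can be evaluated with $O(m)$ operations, so it is enough to treat a tree that outputs a number. Let $h$ be its height. Let $r$ be the largest power of two with $1000r^3\le\mu$. Taking $\mu_0$ large, we have $r\ge4$. Put $g=\lfloor m/(10r)\rfloor$ and $N=g\rho$, so that $m/40\le N\le m$.

For $y=(y^1,\dots,y^g)\in Y^g$, let $w(y)$ be the list
\[
B(y^1),\ W,\ B(y^2),\ W,\ \dots,\ B(y^g),\ W,
\]
followed by $m-g(10r-6)\ge1$ equal weights of total $W$. It has $m$ entries and total weight $S=(2g+1)W\le45gr^3$. By repeated use of Lemma \ref{separate}, there is a constant $\Lambda^*$, independent of $y$, such that
\begin{equation}\label{direct}
\Lm(w(y))=\Lambda^*-\sum_{j=1}^g\Delta(y^j).
\end{equation}

Consider the following test on $y\in\mathbb R^N$. Reject unless every $y^j$ belongs to $Y$ and satisfies the condition on squares of Lemma \ref{stable}. Otherwise, run the given tree on $w(y)/S$, and accept if and only if its output is at least $\Lambda^*/S$. This is an algebraic computation tree of height $h+O(m)$. Let $X$ be the set that it accepts.

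If every $y^j$ is a permutation of $(1,\dots,\rho)$, then $\Lm(w(y))=\Lambda^*$ by Lemma \ref{gadget} and (\ref{direct}), so $y\in X$. Thus
\[
|X\cap\mathbb Z^N|\ge(\rho!)^g\ge(\rho/e)^N.
\]
Conversely, if $y\in X$, then $\Lm(w(y))\ge\Lambda^*-\epsilon S$, that is, $\sum_j\Delta(y^j)\le\epsilon S$. By Lemma \ref{stable}, the number of half-integer coordinates of $y$ is at most
\[
8r\epsilon S\le360\,\epsilon r^3\cdot gr\le0.36\,gr\le N/2.
\]
Lemma \ref{count} gives $(\rho/e)^N\le6^{h+O(m)}(54\sqrt\rho)^N$, and hence
\[
h\ge\frac{N\log\rho}{2\log6}-O(m).
\]
Since $N\ge m/40$ and $r>\mu^{1/3}/20$, the claim follows for $\mu_0$ large enough.
\end{proof}

When $\mu<\mu_0$, the lower bound in Theorem \ref{main} is just the $\Omega(m)$ time needed to write the output. Theorems \ref{scheme} and \ref{lb} therefore prove Theorem \ref{main}. Taking $\epsilon=0$, and noting that search trees with all $q_i=0$ are alphabetic codes, we get the following.

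\begin{corollary}
In the algebraic model, constructing an optimal alphabetic code, or just computing its average length, takes $\Theta(m\log m)$ time. Constructing an optimal binary search tree takes $\Omega(n\log n)$ time.
\end{corollary}

\section{On binary search trees}\label{bst}

By \cite[Theorem 5]{BDDV}, any alphabetic code $C$ for $\sigma$ can be turned in linear time into a search tree with $\E[T]\le\E[C]-\sum_iq_i-M(p)$. Applied to the code of Theorem \ref{explicit}, this gives in linear time, in the extended model, a tree with
\[
\E[T]\le H(\sigma)+1+\sum_{i=0}^np_i-p_0-p_n-M(\sigma)-M(p)-\beta(1-\sigma_{\max}),
\]
which improves (\ref{bddvbst}).

To approach the optimum we use the dynamic program of \cite{Knuth} on a sparse family of subproblems. Restricting the subproblems is also the approach of \cite{Larmore}. Here the allowed roots come from nested grids whose mesh depends on the weight of the subproblem.

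For $0\le a<b\le n+1$, the \emph{interval} $(a,b)$ is the list $p_a,q_{a+1},\dots,q_{b-1},p_{b-1}$. Let $w(a,b)$ be its total weight and $c(a,b)$ the minimum cost of a search tree for it. Then $c(a,a+1)=0$, and otherwise $c(a,b)=w(a,b)+\min_{a<k<b}\{c(a,k)+c(k,b)\}$. The \emph{regret} of the root $k$ in $(a,b)$ is
\[
w(a,b)+c(a,k)+c(k,b)-c(a,b).
\]
We shall use the two inequalities
\begin{equation}\label{basic}
c(a,k)+c(k,b)\le c(a,b)\quad(a<k<b),\qquad c(a,b)\le w(a,b)\lceil\log(b-a)\rceil.
\end{equation}
The first holds because a tree for $(a,b)$ can be used on either subinterval, skipping the comparisons whose outcome is known. The second is achieved by a tree of minimum height.

\begin{lemma}\label{move}
Let $k$ be an optimal root of $(a,b)$, let $k<k'<b$, and suppose that $w(k-1,k')\le\eta$, where $0<\eta\le w(a,b)$. Then the regret of $k'$ is at most $\eta\bigl(2\log(w(a,b)/\eta)+4\bigr)$. The mirror statement holds for $k'<k$.
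\end{lemma}

\begin{proof}
Take an optimal tree for $(a,k)$. Let $w_1\ge w_2\ge w_3$ be the weights of the subtrees at three consecutive nodes of its rightmost path. A rotation at the first node lowers weight $w_1-w_2$ by one level and raises weight at least $w_3$. By optimality, $w_1\ge w_2+w_3\ge2w_3$. The path ends in the leaf $p_{k-1}\le\eta$. Hence the first subtree $U$ on it of weight at most $\eta$ is rooted at depth $d\le2\lceil\log(w(a,b)/\eta)\rceil$.

Replace $U$ by a node with key $k$, whose left subtree is $U$ and whose right subtree is optimal for $(k,k')$. Lowering $U$ costs at most $\eta$, and $q_k+w(k,k')\le\eta$. Therefore
\[
c(a,k')\le c(a,k)+c(k,k')+(d+2)\eta.
\]
By (\ref{basic}), $c(k,k')+c(k',b)\le c(k,b)$. Adding the two inequalities shows that the regret of $k'$ is at most $(d+2)\eta$.
\end{proof}

\begin{theorem}\label{bstscheme}
For any $\sigma$ and $0<\epsilon\le1/2$, a binary search tree whose cost exceeds the minimum by at most $\epsilon$ can be constructed in $O(n/\epsilon^4)$ time.
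\end{theorem}

\begin{proof}
Let $\theta>0$ be smaller than a suitable absolute constant. We obtain error $O(\theta\log(1/\theta))$ in $O(n\theta^{-7/2})$ time. The theorem follows by taking $\theta$ to be a small constant times $\epsilon^{8/7}$.

Put $\tau=\theta/(n+1)$. Call $(a,b)$ \emph{terminal} if $b=a+1$ or $w(a,b)<\tau$. Any other interval has a \emph{scale}, the integer $s\ge0$ with $2^s\tau\le w(a,b)<2^{s+1}\tau$. For each $s\ge0$ with $2^s\tau\le1$, put
\[
\eta_s=\theta\tau2^{\lfloor3s/4\rfloor}.
\]
Lay out the entries of $\sigma$ as consecutive half-open segments of $[0,1)$. The \emph{span} of key $k$ is the union of the segments of $p_{k-1}$, $q_k$ and $p_k$. Let $G_s$ consist of $0$, $n+1$, and the keys whose span contains a multiple of $\eta_s$. Then $G_0\supseteq G_1\supseteq\cdots$, and each point of $[0,1)$ lies in at most two spans. An interval of scale $s$ has weight at least $\eta_s$ and is the union of the spans of its keys, so one of its keys is in $G_s$.

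\smallskip
\emph{The algorithm.} Let $D(a,b)=0$ for terminal intervals. For an interval of scale $s$, let
\[
D(a,b)=w(a,b)+\min_{k\in G_s,\ a<k<b}\{D(a,k)+D(k,b)\}.
\]
Compute $D(0,n+1)$ by recursion with a table of stored values. Follow the minimizing roots, and complete each terminal interval that is reached with a tree of minimum height. These intervals satisfy $\sum(b-a)=n+1$, so the completions add at most $\tau(n+1)=\theta$. Thus
\begin{equation}\label{output}
\E[T]\le D(0,n+1)+\theta.
\end{equation}

\smallskip
\emph{Running time.} Merging the prefix sums of $\sigma$ with the multiples of $\eta_0$ locates each such multiple in $\sigma$. From this we read off all the sets $G_s$, with the ranks of their elements, in total time $O(n+\sum_s1/\eta_s)=O(n\theta^{-2})$. Since $\min(1,x)\le x^{3/4}$,
\[
|G_s|=O\bigl(n\min(1,\theta^{-2}2^{-3s/4})\bigr)=O(n\theta^{-3/2}2^{-9s/16}).
\]
An interval of scale $s$ met by the recursion has both endpoints in $G_s$, because the grids are nested. It contains at most $K_s=O(2^{s/4}/\theta)$ keys of $G_s$. So there are $O(|G_s|K_s)$ such intervals, each with at most $K_s$ candidate roots. We index them by the rank of $a$ in $G_s$ and by the difference between the ranks of $b$ and $a$. Looking up a subinterval takes $O(s+1)$ steps, to find its scale. The total time is of order
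\[
\sum_s(s+1)|G_s|K_s^2=O\Bigl(n\theta^{-7/2}\sum_s(s+1)2^{-s/16}\Bigr)=O(n\theta^{-7/2}).
\]

\smallskip
\emph{Error.} Let $(a,b)$ have scale $s$ and optimal root $k$. If $k\notin G_s$, assume by symmetry that $(a,b)$ has a key of $G_s$ to the right of $k$, and let $k'$ be the first one. The spans of $k,\dots,k'-1$ contain no multiple of $\eta_s$, so $w(k-1,k')<\eta_s$ and Lemma \ref{move} applies. Hence, whether or not $k\in G_s$, some root in $G_s$ has regret at most $\alpha_s2^s\tau$, where
\[
\alpha_s=O\bigl(\theta\log(1/\theta)\,(s+1)2^{-s/4}\bigr).
\]
As $\theta$ is small, $\alpha_s\le1/2$ for every $s$.

Starting from $(0,n+1)$, choose such a root in every non-terminal interval that arises. For each of these intervals $v$, let $w_v$ be its weight, $\gamma_v$ the regret of the chosen root, and $v',v''$ the two subintervals. Then
\begin{equation}\label{telescope}
w_v-\gamma_v=c(v)-c(v')-c(v'').
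\end{equation}
These roots are allowed in the recursion for $D$, so summing (\ref{telescope}) gives
\begin{equation}\label{regrets}
D(0,n+1)\le\sum_vw_v\le c(0,n+1)+\sum_v\gamma_v.
\end{equation}

It remains to count the intervals $v$ of scale $s$. Each has at most one child of scale $s$, so they form descending paths. The top intervals of the maximal paths are disjoint, so there are at most $1/(2^s\tau)$ paths. Consider one with $t$ intervals and top $(a,b)$. Summing (\ref{telescope}) along it and using (\ref{basic}), we get
\[
t\,2^{s-1}\tau\le c(a,b)\le2^{s+1}\tau\lceil\log(b-a)\rceil.
\]
Thus $t\le4\bigl(s+1+(b-a)2^{-s}\bigr)$. Over all the paths, $\sum(b-a)\le n+1\le1/\tau$. So there are at most $4(s+2)/(2^s\tau)$ intervals of scale $s$, and
\[
\sum_v\gamma_v\le\sum_s4(s+2)\alpha_s=O(\theta\log(1/\theta)).
\]
Together with (\ref{output}) and (\ref{regrets}), this proves the theorem.
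\end{proof}

By Theorems \ref{lb} and \ref{bstscheme}, linear time in the algebraic model suffices for binary search trees precisely when the permitted additive error is bounded away from zero. For $\epsilon\to0$, the gap between $\Omega(n\log\min(n,1/\epsilon))$ and the known upper bounds remains open. We also leave open whether Theorem \ref{lb} with $\epsilon=0$ extends to randomized algorithms.

\section*{Appendix A: Proof of Lemma \ref{lengths}}

Since the Kraft inequality will be strict, symbols of probability zero can be given a sufficiently large common length at the end. We therefore assume that all $\phi_i$ are positive, and we allow $m=1$. Write $x=\phi_{\max}$, $f(x)=1-\beta(1-x)$, and $R=\sum_i\phi_i\ell_i-H(\phi)$. We must achieve $R\le f(x)$. Note that $f$ is increasing, $f(x)\ge x$, and $f(1/3)=2-\log3<1/2$. Let $h_2$ be the binary entropy function. We use three procedures, each of which gives Kraft sum less than 1.

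\smallskip
\emph{Rounding.} Put $\ell_i=\lfloor-\log\phi_i\rfloor+1$. Then $t_i=\phi_i2^{\ell_i}$ lies in $(1,2]$, and $R\le1$.

\smallskip
\emph{Shortening.} Start from the rounded lengths and decrease them by one, in order of non-increasing $t_i$. Stop just before the first index $j$ whose decrease would make the Kraft sum at least 1. Such an index exists, since $\sum_i2^{1-\ell_i}\ge1$. It can be found in linear time by weighted median selection. For the final lengths, which are positive, put $v_i=t_j2^{-\ell_i}/\phi_i$. Then $v_i$ equals $2t_j/t_i$ if $\ell_i$ was decreased, and $t_j/t_i$ otherwise. In both cases $v_i\in[1,2]$. By the stopping rule, $\sum_i\phi_iv_i\ge t_j(1-2^{-\ell_j})=t_j-\phi_j$. Now $R=\log t_j-\sum_i\phi_i\log v_i$, and $\log v\ge v-1\ge0$ on $[1,2]$. Hence
\begin{equation}\label{gall}
R\le\log t_j\qquad\text{and}\qquad R\le\phi_j+(\log t_j-t_j+1)\le\phi_j+0.087,
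\end{equation}
because the maximum of $\log t-t+1$ is Gallager's constant $1-\log e+\log\log e=0.0860\ldots$

\smallskip
\emph{Peeling.} If $x<1$, give length 1 to a most probable symbol. Give the other symbols the lengths of a solution for their conditional distribution, increased by one. If that solution has redundancy $R'$, then $R=1-h_2(x)+(1-x)R'$.

\smallskip
\textbf{Case 1:} $x\ge1/2$. If $x=1$, use rounding. Otherwise peel, and use rounding on the rest. Since $h_2(x)\ge2(1-x)$, we get $R\le2-h_2(x)-x\le x\le f(x)$.

\smallskip
\textbf{Case 2:} $x\le1/3$. Use shortening. If $\phi_j\le1/4$, then $f(\phi_j)-\phi_j\ge\frac34(1-\beta)>0.09$, so $R\le f(\phi_j)$ by (\ref{gall}). If $1/4<\phi_j\le1/3$, then $t_j=4\phi_j$ and $R\le\log(4\phi_j)$. The function $\log(4u)-f(u)$ is increasing on $(0,1/3]$ and vanishes at $1/3$. So again $R\le f(\phi_j)\le f(x)$.

\smallskip
\textbf{Case 3:} $1/3<x<1/2$. Let $P(b)$ be the statement that $R\le\max(b,\phi_{\max})$ can be achieved in linear time for every distribution. Cases 1 and 2, together with (\ref{gall}) in the present range, prove $P(0.6)$. If $P(b)$ holds, then peeling achieves
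\begin{equation}\label{boot}
R\le1-h_2(x)+\max\bigl(b(1-x),x\bigr),
\end{equation}
since the largest conditional probability is at most $x/(1-x)$. The right-hand side is convex in $x$. For $b=0.6$ it is less than $0.49$ at $x=1/3$ and equals $1/2$ at $x=1/2$. With Cases 1 and 2, this proves $P(1/2)$.

Now (\ref{boot}) with $b=1/2$ gives $R\le1-h_2(x)+x$. This convex function equals $f(1/3)$ at $x=1/3$, and equals $1/2\le f(1/2)$ at $x=1/2$. Since $f$ is affine, $R\le f(x)$. Only a constant number of linear-time steps has been used. \hfill$\square$

\section*{Appendix B: Proof of Lemma \ref{count}}

For each $u\in X\cap\mathbb Z^N$, consider the closed cube $u+[-\frac12,\frac12]^N$. Among its faces that meet $X$, the cube itself included, choose a face $F$ of minimum dimension. The affine hull $A$ of $F$ is obtained by fixing $j$ coordinates to half-integer values, for some $j\ge0$. Since $F$ meets $X$, we have $j\le N/2$ and the fixed values lie in $[1,\rho]$. For each $j$ there are thus at most $\binom Nj\rho^j$ possibilities for $A$.

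By minimality, $X$ avoids the relative boundary of $F$. So the nonempty set $X\cap F$ is both open and closed in $X\cap A$, and it contains a connected component $K$ of $X\cap A$. Distinct faces of the tiling by these cubes have disjoint relative interiors, so the pair $(A,K)$ determines $F$. Moreover, $F$ is a face of exactly $2^j$ cubes.

Membership in $X\cap A$ is decided by a tree of height at most $h+N$, obtained by substituting constants for the fixed coordinates. By (K4), $X\cap A$ has at most $2^{h+N}3^{h+2N}=6^h18^N$ components. Therefore
\[
|X\cap\mathbb Z^N|\le6^h18^N\sum_{j\le N/2}\binom Nj2^j\rho^j\le6^h18^N3^N\rho^{N/2},
\]
as claimed. \hfill$\square$

\end{document}
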